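\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\NID}{\ensuremath{\mathrm{NID}}}
\newcommand{\K}{\ensuremath{\mathrm{K}}}
\newcommand{\Siz}{\Sigma^{-1}}
\newcommand{\Piz}{\Pi^{-1}}

\begin{document}

\title[Normalized Information Distance and Wide Sets]
{Normalized Information Distance and Wide Sets of Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ambos-Spies, Merkle, and Terwijn
that no computable approximation of the normalized information distance
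has a bounded number of oscillations. The proof is an induction based on
one elementary lemma about computably enumerable sets that contain
arbitrarily many strings of the same length. It shows that the theorem
already holds for the distance between a string and the all-zero string
of the same length.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\subsubsection*{Normalized information distance}
Let $\K$ denote prefix-free Kolmogorov complexity. Li et al.~\cite{Lietal}
proposed to measure how different two binary strings are by their
\emph{normalized information distance}
\[
\NID(x,y)=\frac{\max\{\K(x|y),\K(y|x)\}}{\max\{\K(x),\K(y)\}}.
\]
Numerator and denominator can both be approximated from above, so $\NID$ is
the pointwise limit of a computable sequence of functions. Terwijn,
Torenvliet, and Vit\'anyi~\cite{TTV} proved that the convergence cannot be
monotone, and conjectured that it cannot even be achieved with a bounded
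number of changes of direction. The conjecture was proved by Ambos-Spies,
Merkle, and Terwijn~\cite[Theorem~5.1]{AMT}. In their terminology, $\NID$
lies outside the oscillation hierarchy.

We give a new proof of this theorem. Call a set of strings wide if it
contains arbitrarily many strings of the same length. We show that in a wide
computably enumerable (c.e.) set, the strings~$x$ with $\NID(x,0^{|x|})$
close to~$0$ form a wide set, and so do those with $\NID(x,0^{|x|})$ close
to~$1$. The theorem follows by applying these two facts in turn.

\subsubsection*{Related work}
The proof in~\cite{AMT} splits both arguments of $\NID$ into three blocks and
keeps track of the density of suitable extensions. It relies on symmetry of
information, Chaitin's counting theorem, and a conditional immunity theorem
for pairs of random strings. A second proof is due to Bauwens and
Blinnikov~\cite{BB}, who reduce the problem to two-player token games and
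construct winning strategies for these. Their results are quantitative: every
computable approximation of $\NID$ has $\Omega(n/\log n)$ oscillations on
some pair of strings of length at most~$n$, and $\Omega(\log n)$ oscillations
remain necessary if a constant error below~$\frac12$ is allowed. Our argument
does not recover these rates. On the other hand, it needs no games, densities,
or stagewise approximations of~$\K$, and it uses only the three
basic properties of~$\K$ listed below.

Several ideas are taken from this earlier work. Both proofs drive an
approximation alternately up and down on a family of arguments that stays
large, and the proof in~\cite{AMT} does so by an induction over c.e.\ sets.
The pairs $(x,0^{|x|})$ occur in~\cite[Lemma~3.1]{AMT} as examples with
distance close to~$1$. The first half of our Lemma~\ref{lemma:wide} adapts the
proof of~\cite[Proposition~3.3]{AMT} that an infinite c.e.\ set of pairs of
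equally long strings contains pairs of small distance. The second half combines
counting with the classical observation, used for example
in~\cite[Theorem~3.2 and Lemma~3.5]{AMT}, that the result of an effective search
has a short description. What we add is the restriction to the pairs
$(x,0^{|x|})$ together with the choice of wideness as the notion of largeness.

\subsubsection*{Notation}
Strings are finite and binary, $|x|$ is the length of~$x$, and $0^n$ consists
of $n$ zeros. We write $\omega$ for the set of natural numbers and take
logarithms to base~$2$. Throughout, we abbreviate
\[
N(x)=\NID(x,0^{|x|}).
\]

\subsubsection*{Prefix-free Kolmogorov complexity}
Complexity is taken with respect to an arbitrary fixed optimal prefix-free
machine, see~\cite{DH,LV}. We use the following facts.
\begin{itemize}
\item[(K1)] For all $k$ and $y$, fewer than $2^k$ strings $x$ satisfy
$\K(x|y)<k$, and fewer than $2^k$ satisfy $\K(x)<k$. In particular,
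$\K(0^n)$ tends to infinity with~$n$.
\item[(K2)] For each partial computable function $\varphi$ there is a
constant~$c$ such that $\K(\varphi(y)|y)\leq c$ whenever $\varphi(y)$ is defined.
\item[(K3)] For each partial computable function $\varphi$ there is a
constant~$c$ such that $\K(\varphi(p))\leq |p|+2\log|p|+c$ whenever $p$ is
nonempty and $\varphi(p)$ is defined.
\end{itemize}
The first holds because there are only $2^k-1$ programs of length less
than~$k$. The other two follow from optimality, where in (K3) the string~$p$ is
preceded by a self-delimiting code for its length.

\subsubsection*{Outline}
Section~\ref{sec:hierarchy} recalls the oscillation hierarchy. The lemma on
wide sets is proved in Section~\ref{sec:wide}, and the theorem is derived from
it in Section~\ref{sec:main}.

\section{Approximations and their phases}\label{sec:hierarchy}

The following notions are those of~\cite[Section~2]{AMT}, stated for
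functions on pairs of strings.

\begin{definition}
A \emph{computable approximation} of a function $F$ is a computable
rational-valued function $f$ such that $\lim_{s} f(x,y,s)=F(x,y)$ for all
strings $x$ and~$y$. For a fixed pair $(x,y)$, an index $s$ is
\emph{increasing} if $f(x,y,s+1)>f(x,y,s)$, and \emph{decreasing} if
$f(x,y,s+1)<f(x,y,s)$. Divide $\omega$ from left to right into intervals, making
each as long as possible without letting it contain indices of both kinds.
These intervals are the \emph{phases} of $f$ on $(x,y)$.
\end{definition}

\begin{definition}
For $m\geq 1$, the class $\Siz_m$ consists of the functions that have a
computable approximation with at most $m$ phases on every pair, the first of
which contains an increasing index. Replacing ``increasing'' by ``decreasing''
gives the class $\Piz_m$. The union of all these classes is the
\emph{oscillation hierarchy}.
\end{definition}

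\section{Wide sets}\label{sec:wide}

\begin{definition}
A set $W$ of strings is \emph{wide} if for every $k$ there is a length $n$
such that $W$ contains at least $k$ strings of length~$n$.
\end{definition}

In the terminology of formal language theory, the wide sets are those that are
not slender. As there are only finitely many strings of each length, a wide
set has, for every~$k$, infinitely many lengths $n$ as in the definition.

\begin{lemma}\label{lemma:wide}
Let $W$ be a wide c.e.\ set and let $\varepsilon>0$. Then both of the sets
\[
W^-=\{x\in W\colon N(x)<\varepsilon\}
\quad\text{and}\quad
W^+=\{x\in W\colon N(x)>1-\varepsilon\}
\]
are wide.
\end{lemma}

\begin{proof}
Fix an effective enumeration of $W$ without repetitions, and let $w(n,i)$ be
the $i$-th string of length $n$ to appear in it, if there is one. The function
$w$ is partial computable.

\smallskip
\emph{The set $W^-$ is wide.}
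Fix $k\geq 1$. Apply (K2) to the $k$ functions $0^n\mapsto w(n,i)$, where
$1\leq i\leq k$, and to the function $x\mapsto 0^{|x|}$. This gives a
constant~$c$, independent of~$n$, that bounds both $\K(x|0^n)$ and $\K(0^n|x)$
whenever $x=w(n,i)$ with $i\leq k$. For all such $x$ we therefore have
\[
N(x)\leq\frac{c}{\K(0^n)},
\]
which by (K1) is less than $\varepsilon$ if $n$ is large. Since $W$ is wide,
there are arbitrarily large $n$ for which $w(n,1),\dots,w(n,k)$ are all defined.
Hence $W^-$ contains $k$ strings of the same length.

\smallskip
\emph{The set $W^+$ is wide.}
Given $k$, run the enumeration until $2^{k+1}$ strings of one length have
appeared. Call this length $n_k$ and the set of these strings~$X_k$. From the
$i$-th string of length $k+1$ in lexicographic order we can compute $k$
and~$i$, and hence both $0^{n_k}$ and $w(n_k,i)$. So by (K3) there is a
constant~$d$, independent of~$k$, such that
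\[
\max\{\K(x),\K(0^{n_k})\}\leq k+2\log(k+1)+d
\qquad\text{for all } x\in X_k .
\]
By (K1), at least $2^k$ of the $2^{k+1}$ strings $x\in X_k$ satisfy
$\K(x|0^{n_k})\geq k$, and for these we have
\[
N(x)\geq\frac{k}{k+2\log(k+1)+d}.
\]
The right-hand side tends to~$1$. Hence for all large $k$, the set $W^+$
contains $2^k$ strings of length~$n_k$.
\end{proof}

\section{$\NID$ lies outside the oscillation hierarchy}\label{sec:main}

The sets $W^-$ and $W^+$ need not be c.e., so Lemma~\ref{lemma:wide} cannot be
applied to them again. A computable approximation of $\NID$ closes this gap.
The strings of $W$ on which the approximation is seen to become small, or
large, form a c.e.\ set that contains $W^-$, or $W^+$, and is therefore wide.

\begin{theorem}[Ambos-Spies, Merkle, and Terwijn]\label{theorem:main}
For no $m\geq 1$ does $\NID$ belong to $\Siz_m$ or to $\Piz_m$. In fact, for
every computable approximation $f$ of $\NID$ and every~$m$, there is a string
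$x$ such that $f$ has more than $m$ phases on $(x,0^{|x|})$.
\end{theorem}

\begin{proof}
Write $f_s(x)=f(x,0^{|x|},s)$. Let $W_j$ be the set of all strings $x$ for
which there are $s_1<\dots<s_j$ such that
\[
f_{s_i}(x)<\tfrac12 \ \text{ for odd } i
\qquad\text{and}\qquad
f_{s_i}(x)>\tfrac12 \ \text{ for even } i .
\]
Each $W_j$ is c.e., because $f$ is computable. We show by induction that each
$W_j$ is wide. This is clear for $W_0$, the set of all strings. Suppose that
$W_j$ is wide. Since $f_s(x)$ converges to $N(x)$, we have
\begin{align*}
W_{j+1}&\supseteq\{x\in W_j\colon N(x)<\tfrac12\} &&\text{if $j$ is even,}\\
W_{j+1}&\supseteq\{x\in W_j\colon N(x)>\tfrac12\} &&\text{if $j$ is odd,}
\end{align*}
as any sufficiently large $s$ can serve as $s_{j+1}$. The sets on the right are
wide by Lemma~\ref{lemma:wide} with $\varepsilon=\frac12$, so $W_{j+1}$ is wide.

In particular, there is a string $x\in W_{m+2}$, with witnesses
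$s_1<\dots<s_{m+2}$. For $1\leq i\leq m+1$, the interval $[s_i,s_{i+1})$
contains an index $t_i$ that is increasing if $i$ is odd and decreasing if $i$
is even. Thus $t_{i+1}$ lies in a later phase than $t_i$, and $f$ has at least
$m+1$ phases on $(x,0^{|x|})$.
\end{proof}

\begin{remark}
Exact convergence is not needed. Let $0\leq\delta<\frac12$, and let $f$ be any
computable rational-valued function with
$\limsup_s|f_s(x)-N(x)|\leq\delta$ for all~$x$. Then the two inclusions above
remain true if their conditions are replaced by $N(x)<\frac12-\delta$ and
$N(x)>\frac12+\delta$. Lemma~\ref{lemma:wide} with $\varepsilon=\frac12-\delta$
shows as before that the number of phases of $f$ on the pairs $(x,0^{|x|})$ is
unbounded. For unrestricted pairs, this robustness was established
in~\cite{BB}.
\end{remark}

The lower bounds in~\cite{BB} allow both arguments of $\NID$ to vary among the
strings of a given length. Theorem~\ref{theorem:main} suggests asking for the
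rate when only one of them does.

\begin{question}
As a function of $n$, how many phases must a computable approximation of
$\NID$ have on some pair $(x,0^n)$ with $|x|=n$?
\end{question}

\end{document}
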